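# Sharp total variation rates in the conditional limit theorem for $\ell^p$ spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ramanan proved that finitely many coordinates of a random point of an $\ell^p$ sphere, conditioned to have small $\ell^q$ norm, are weakly close to those of a random point of an $\ell^q$ sphere. We determine the total variation distance between the two laws up to constant factors, for any number of coordinates and uniformly up to the critical threshold. We also find the limiting profile of the distance and locate the discontinuous appearance of one large coordinate. At any fixed level below the threshold, the other $n-1$ coordinates are jointly asymptotically uniform on an $\ell^q$ sphere if and only if $p>2q$.

## 1. Setting and results

Fix $1\le q<p<\infty$ and put $\alpha=q/p$. Let $\mu(dy)=c_qe^{-|y|^q/q}dy$ be the generalized Gaussian probability measure, and set
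$$m_r=\int|y|^r\,d\mu=q^{r/q}\frac{\Gamma((r+1)/q)}{\Gamma(1/q)},\qquad m=m_p,\qquad \beta_c=m^{-\alpha}.$$
The number $\beta_c$ is the threshold $\beta_{p,q}$ of [KR]. "Uniform" on a sphere means either the cone measure or the surface measure. All results hold for either choice, on either sphere.

Let $X'$ be uniform on $\{x\in\mathbb R^n:\|x\|_p^p=n\}$, conditioned on $\|X'\|_q^q\le\beta n$, and put $X=\beta^{-1/q}X'$. Let $P_k$ be the law of $(X_1,\dots,X_k)$. Let $Q_k$ be the law of the first $k$ coordinates of a uniform point of $\{\|x\|_q^q=n\}$. Up to a common dilation, these are the two laws compared in [KR]. We study
$$\Delta=\Delta_n(k,\beta)=d_{\rm TV}(P_k,Q_k).$$

### Previous results

- Kim and Ramanan [KR] proved that, for fixed $k$ and $\beta\le\beta_c$, the laws are close in the weak topology. They condition at level $\beta+\varepsilon$, and let $n\to\infty$ and then $\varepsilon\to0$. There is no rate.
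- Frühwirth and Prochno [FP] proved a theorem of the same form for Orlicz balls. Nam [Na] treated general ensembles with several constraints, also for fixed $k$ with a double limit, and studied localization at the macroscopic scale.
- The closest quantitative result we know is Chatterjee's [C], for the variant in which $(q,p)=(1,2)$ and both norms are fixed exactly. He bounds the Kolmogorov distance to the product limit by $Ck\sqrt{\log n/n}$ at the threshold and by $Ckn^{-1/4}$ in the regime corresponding to $\beta<\beta_c$. In the latter regime he shows that one coordinate is macroscopic.
- For that variant, Gradenigo, Iubini, Livi and Majumdar [GILM] derived, non-rigorously, a first-order transition at scale $n^{2/3}$.
- For a *single* conditioned sum of stretched exponential lattice variables, such a transition was proved by Armendáriz, Grosskinsky and Loulakis [AGL], using work of Nagaev. In that setting, total variation approximation after removing the maximum is due to Armendáriz and Loulakis [AL].

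### New results

Fix $\beta_0\in(0,\beta_c)$. For $\beta\in[\beta_0,\beta_c]$ define
$$D=n(\beta^{-1/\alpha}-m),\qquad N=n^{1/(2-\alpha)},\qquad \tau=\min\{D/n,\;D^{\alpha-1}\},$$
with $\tau=0$ if $D=0$.

**Theorem 1 (sharp rate).** There are $c,C,n_0>0$, depending only on $p,q,\beta_0$, such that for all $n\ge n_0$, $1\le k\le n$ and $\beta\in[\beta_0,\beta_c]$,
$$c\min\Big\{1,\frac kn+\sqrt k\,\tau\Big\}\le\Delta_n(k,\beta)\le C\min\Big\{1,\frac kn+\sqrt k\,\tau\Big\}.$$

In particular:

- At $\beta=\beta_c$, we have $\Delta\asymp k/n$.
- For fixed $\beta<\beta_c$, we have $\Delta\to0$ if and only if $k=o(n^{\min\{1,\,2-2q/p\}})$. Thus the classical range $k=o(n)$ of [DF] fails exactly when $p<2q$. For $(q,p)=(1,2)$ the rate is $\sqrt{k/n}$.
- Convergence is uniform on $[\beta_0,\beta_c]$ if and only if $k=o(n^{2(p-q)/(2p-q)})$.

To describe the mechanism, put
$$\sigma^2=m_{2p}-m^2-\frac{p^2m^2}{q},\qquad u_*=\Big(\frac{2(1-\alpha)\sigma^2}{q}\Big)^{1/(2-\alpha)},\qquad s_*=\frac{2-\alpha}{2(1-\alpha)}\,u_*.$$
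For $s\ge s_*$, let $u(s)$ be the unique solution in $[u_*,\infty)$ of $u+\sigma^2u^{\alpha-1}/p=s$.

In the next two theorems, $\beta=\beta_n\in[\beta_0,\beta_c]$ and $s_n:=D/N\to s\in[0,\infty]$. Set $v_n=Nu(s)$ if $s_*\le s<\infty$, and $v_n=D$ if $s=\infty$.

**Theorem 2 (appearance of the large coordinate).**

(a) If $s<s_*$, then $\|X\|_\infty^q\le C\log n$ with probability tending to one.

(b) If $s>s_*$, then $\|X\|_\infty^p/v_n\to1$ in probability. With probability tending to one, all other coordinates satisfy $|X_i|^q\le C\log n$.

(c) There is a sequence $D_n^*\sim s_*N$ with the following property. If $D=D_n^*+yN^{1-\alpha}$ with $y\in\mathbb R$ fixed, then $\|X\|_\infty^p/(u_*N)$ converges in law to a Bernoulli variable with mean $1/(1+e^{-u_*y/\sigma^2})$.

Let $\Psi(x)=d_{\rm TV}(\mathcal N(0,1),\mathcal N(x,1))$.

**Theorem 3 (exact profiles).**

(a) If $s\ne s_*$ and $k=o(n)$, then $\Delta=\Psi(\sqrt k\,\kappa_n)+o(1)$, where
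$$\kappa_n^2=\frac{D^2}{\sigma^2n^2}\quad(s<s_*),\qquad \kappa_n^2=\frac{v_n^{2\alpha}}{qn^2}+\frac{\sigma^2v_n^{2\alpha-2}}{p^2}\quad(s>s_*).$$

(b) Let $s=\infty$. Delete the coordinate of $X$ of largest modulus, and rescale the rest to a point $\Theta$ of $\{\theta\in\mathbb R^{n-1}:\|\theta\|_q^q=n-1\}$. The total variation distance between the law of $\Theta$ and the uniform law is $\Psi(\sigma\sqrt n\,\tau/p)+o(1)$.

For fixed $\beta<\beta_c$, the limit in (b) is $0$ if $p>2q$ and $1$ if $p<2q$. If $p=2q$, it is $\Psi\big(\sigma/(p\sqrt{\beta^{-2}-m})\big)$.

Theorem 2 is a two-constraint counterpart of the transition in [AGL], and it leads to the same type of variational problem. Truncation followed by tilting is the classical approach to stretched exponential sums, and we follow Diaconis and Freedman in comparing marginals through density ratios.

We use two standard geometric facts. The direction of a $\mu^{\otimes n}$-distributed vector has the $\ell^q$ cone law and is independent of its $\ell^q$ norm [SZ]. On an $\ell^r$ sphere, the surface measure has density proportional to $(\sum|x_i|^{2r-2})^{1/2}$ with respect to the cone measure [NR, Lemma 2].

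## 2. Tilted measures and their conditional laws

Throughout, $n$ is large. Put $h=N/n=N^{\alpha-1}$. We often use
$$nh^2=hN=N^\alpha,\qquad \sqrt n+n^\alpha=o(N),\qquad \tau=h\min\{s_n,s_n^{\alpha-1}\}\le h\to0.$$

Let $\xi(y)=(|y|^q-1,\ |y|^p-m)$, let $\Sigma$ be its covariance under $\mu$, and let $\omega=(-m/\alpha,1)$. Since $m_{r+q}=(r+1)m_r$, the centred variables $\xi_1$ and $\omega\cdot\xi$ are uncorrelated, with variances $q$ and $\sigma^2>0$. Hence
$$z\cdot\Sigma^{-1}z=\frac{z_1^2}{q}+\frac{(\omega\cdot z)^2}{\sigma^2},\qquad(\Sigma^{-1}z)_2=\frac{\omega\cdot z}{\sigma^2}.\tag{1}$$

Fix $A=\max\{4,\sigma^{-2},s_*+2\}$ and $K=A\max\{|\omega|,2\|\Sigma^{-1}\|\}$. Choose $\epsilon_0\in(0,u_*/4)$ with $2K\epsilon_0^{1-\alpha}\le1/(16q)$, and put $L=\epsilon_0N$. A *tilt* is a probability measure
$$\nu(dy)\propto e^{\lambda\cdot\xi(y)}\mathbf 1\{|y|^p\le L'\}\,\mu(dy),\qquad|\lambda|\le2Kh,\quad L/2\le L'\le L.$$

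On its support $|y|^p\le L^{1-\alpha}|y|^q$, so $|\lambda\cdot\xi|\le1+|y|^q/(8q)$. Thus all tilts have Lebesgue density at most $Ce^{-|y|^q/(2q)}$, and Taylor's formula gives
$$\frac{d\nu}{d\mu}=1+\lambda\cdot\xi+O_{L^2(\mu)}(|\lambda|^2+n^{-10}).\tag{2}$$
Consequently, under $\nu$ the vector $\xi$ has mean $\Sigma\lambda+O(|\lambda|^2+n^{-10})$ and covariance $\Sigma+O(|\lambda|+n^{-10})$. For $L'=L$ these are the gradient and Hessian of
$$\Lambda(\lambda):=\log\int_{|y|^p\le L}e^{\lambda\cdot\xi}d\mu=\tfrac12\lambda\cdot\Sigma\lambda+O(|\lambda|^3+n^{-10}).\tag{3}$$

Let $|z|\le Ah$. On $|\lambda|=Kh$ we have $\lambda\cdot\nabla\Lambda(\lambda)>\lambda\cdot z$. So the strictly concave function $\lambda\cdot z-\Lambda(\lambda)$ has a unique maximizer $\lambda(z)$ inside that ball. Call the maximum $I(z)$, and let $\nu_z$ be the corresponding tilt with $L'=L$. Then $\int\xi\,d\nu_z=z$, and
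$$\begin{gathered}\nabla I(z)=\lambda(z)=\Sigma^{-1}z+O(|z|^2+n^{-10}),\\ \nabla^2I=\Sigma^{-1}+o(1),\qquad I(z)=\tfrac12z\cdot\Sigma^{-1}z+o(h^2).\end{gathered}\tag{4}$$

The next two lemmas hold uniformly in two settings:

- $d=2$, $\nu$ is a tilt, and $\zeta=\xi-\int\xi\,d\nu$;
- $d=1$, $\nu=\mu$, $\lambda=0$, and $\zeta=\xi_1$.

Let $\Sigma_\nu$ be the covariance of $\zeta$, and put $Z_k^\nu=\sum_{i\le k}\zeta(y_i)$.

**Lemma 4.** For $n/4\le\ell\le n$, under $\nu^{\otimes\ell}$ the sum $Z^\nu_\ell$ has a continuous density $g_\ell$, and
$$(2\pi\ell)^{d/2}\sqrt{\det\Sigma_\nu}\;g_\ell(x)=e^{-x\cdot\Sigma_\nu^{-1}x/(2\ell)}+O\Big(\frac{\min\{1+|x|,\sqrt n\}}{n}\Big).$$

*Proof.* Let $\phi$ be the characteristic function of $\zeta$. We first show that $\int|\phi|^{r_0}\le C$ for some fixed $r_0$, and that $|\phi|$ is uniformly bounded away from $1$ outside each neighbourhood of $0$. For $d=1$ this follows from $|\phi(\theta)|=(1+q^2\theta^2)^{-1/(2q)}$.

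For $d=2$, the map $(y_1,y_2)\mapsto(y_1^q+y_2^q,\ y_1^p+y_2^p)$ is injective on $0<y_1<y_2$, by strict convexity of $x^{p/q}$. With $x=y_1/y_2$, its Jacobian is
$$\mathrm{Jac}=pq\,y_2^{p+q-2}x^{q-1}(1-x^{p-q}).$$
For small $b>0$, the function $\mathrm{Jac}^{-b}$ is integrable against $e^{-y_2^q/(2q)}dy_1dy_2$ on this region. By change of variables, $Z_2^\nu$ has a density that is bounded in $L^{1+b}$, uniformly over tilts. The Hausdorff–Young inequality gives the integrability of $|\phi|^{r_0}$. The two-fold sum also has a density under $\mu$, so the second assertion holds for $\mu$. It transfers to tilts because they converge to $\mu$ uniformly in total variation, by (2).

In the Fourier inversion formula, frequencies outside a small fixed ball therefore contribute $O(e^{-cn})$. For $|\theta|\le c\sqrt\ell$, bounded fourth moments give
$$\phi(\theta/\sqrt\ell)^\ell=e^{-\theta\cdot\Sigma_\nu\theta/2}\Big(1-\frac{i\,\mathbb E(\theta\cdot\zeta)^3}{6\sqrt\ell}\Big)+O(\ell^{-1}e^{-c|\theta|^2}).$$
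The cubic term is odd, so it integrates to zero. Its integral against $e^{-i\theta\cdot x/\sqrt\ell}$ is therefore $O(\ell^{-1/2}\min\{1,|x|/\sqrt\ell\})$. Inversion finishes the proof. ∎

For $j\in\{n-1,n\}$, let $\Pi$ be $\nu^{\otimes j}$ conditioned on $Z_j^\nu=0$. It is exchangeable, and for $k\le n/2$ its $k$-marginal has $\nu^{\otimes k}$-density
$$R_k=g_{j-k}(-Z_k^\nu)/g_j(0).$$
For $d=1$, $\Pi$ is the cone measure on $\{\|y\|_q^q=j\}$. For $d=2$ we need it only for $\nu_z$ with almost every $z$, where it is an ordinary disintegration, and for dilations of these laws.

Let either $J=1$, or
$$J=\Big(\gamma+\frac1n\sum_{i\le j}|y_i|^r\Big)^{1/2},\qquad\gamma\ge0,\quad r\in\{2p-2,\,2q-2\}.\tag{5}$$
Let $\Pi^J$ be the probability measure proportional to $J\,\Pi$, with marginal densities $R_k^J$.

**Lemma 5.** Uniformly in $\gamma$ and $k\le n/4$,
$$R_k^J=1+\frac{dk-Z_k^\nu\cdot\Sigma_\nu^{-1}Z_k^\nu}{2n}+O_{L^2(\nu^{\otimes k})}\Big(\frac{\sqrt k}{n}+\frac{k^2}{n^2}\Big).\tag{6}$$
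In particular, $\|R_k^J-1\|_2\le Ck/n$. For $J$ as in (5), also
$$\operatorname{Var}_\Pi J\le C/n,\qquad\mathbb E_\Pi J=(\gamma+m_r)^{1/2}\big(1+O(|\lambda|+1/n)\big).\tag{7}$$

*Proof.* For $k\le n/2$, Lemma 4 gives $R_k\le C$ and
$$R_k=(1-k/j)^{-d/2}\exp\Big(-\frac{Z_k^\nu\cdot\Sigma_\nu^{-1}Z_k^\nu}{2(j-k)}\Big)+O\Big(\frac{1+|Z_k^\nu|}{n}\Big).$$
Use $|e^{-x}-1+x|\le x^2$ for $x\ge0$, and $\mathbb E|Z_k^\nu|^8\le Ck^4$. This proves (6) for $J=1$ and all $k\le n/2$.

Now let $k\le n/4$, and let $F\in L^2(\nu^{\otimes k})$ have mean $0$ and norm $1$. Evaluate $F$ on $\lfloor j/k\rfloor$ disjoint blocks of coordinates, obtaining $F_1,F_2,\dots$ with average $\bar F$. Then $\mathbb E_\Pi F_1^2\le C$ and $|\mathbb E_\Pi F_1F_2|\le\|R_{2k}-1\|_2\le Ck/n$. Hence
$$\mathbb E_\Pi\bar F^2\le Ck/n.\tag{8}$$

Applying this with $k=1$ to the centred function $|y|^r$ gives $\operatorname{Var}_\Pi(J^2)\le C/n$. Moreover, $\mathbb E_\Pi J^2=\gamma+m_r+O(|\lambda|+1/n)$ by (2) and the case $J=1$. Since $\operatorname{Var}J\le\operatorname{Var}(J^2)/\mathbb EJ^2$, we obtain (7).

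Finally, exchangeability, (7) and (8) give
$$|\mathbb E_{\Pi^J}F_1-\mathbb E_\Pi F_1|=\frac{|\operatorname{Cov}_\Pi(\bar F,J)|}{\mathbb E_\Pi J}\le\frac{C\sqrt k}{n}.$$
By duality, $\|R_k^J-R_k\|_2\le C\sqrt k/n$. This proves (6). ∎

## 3. Localization

### An exact representation

Put $t=nm+D=n\beta^{-1/\alpha}$, and note that $t\ge n$. Write $S=\|y\|_q^q$ and $T=\|y\|_p^p$. Take $J=1$ for the cone measure, and $J=(n^{-1}\sum_{i\le n}|y_i|^{2p-2})^{1/2}$ for the surface measure. Let $Y$ have Lebesgue density proportional to $J$ on the set
$$\{t\le T\le t+1,\ \ S\le n(T/t)^\alpha\}.$$
Both this set and $J$ factorize in $\ell^p$ polar coordinates. We may therefore take
$$X=(t/T)^{1/p}\,Y.$$

Write $a=(S-n,\ T-t)$. The set above has the form $\{a\in\mathcal A\}$, where
$$(-\infty,0]\times[0,1]\subset\mathcal A\subset(-\infty,1]\times[0,1].$$
The law of $Y$ is the normalization of
$$\mathcal M(dy)=e^{a_1/q}\,J\,\mathbf 1_{\mathcal A}(a)\,\mu^{\otimes n}(dy).$$

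Call a coordinate *large* if $|y_i|^p>L$. The other coordinates form the *bulk*. Let $v$ be the sum of $|y_i|^p$ over the large coordinates. Let $j$ be the size of the bulk, and $z$ the bulk average of $\xi$. With no large coordinate, and with exactly one, respectively,
$$nz=(0,D)+a,\qquad(n-1)z=(0,D)+a-(v^\alpha-1,\ v-m).\tag{9}$$

Suppose $|z|\le Ah$. Exponential tilting does not change a conditional law given $\sum\xi(y_i)$. So, given $a$, $v$ and the position of the large coordinate (if any), the bulk has law $\Pi^J$ with $\nu=\nu_z$ and $\gamma=v^{2-2/p}/n$.

Under the restriction of $\mu^{\otimes j}$ to vectors with no large coordinate, $\sum\xi(y_i)$ has density $e^{-jI(z)}g_j(0)$ at $jz$. Put $w(v)=1$ in the cone case and $w(v)=(m_{2p-2}+v^{2-2/p}/n)^{1/2}$ in the surface case. By Lemma 4 and (7), the $\mathcal M$-density of $a$ with no large coordinate is
$$\frac{w(0)}{2\pi n\sqrt{\det\Sigma}}\;e^{a_1/q-nI(z)}\,\big(1+O(|z|+1/n)\big).\tag{10}$$
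The $\mathcal M$-density of $(a,v)$ with exactly one large coordinate is
$$\frac{c_q\,v^{1/p-1}w(v)}{\pi p\sqrt{\det\Sigma}}\;e^{a_1/q-v^\alpha/q-(n-1)I(z)}\,\big(1+O(|z|+1/n)\big).\tag{11}$$

### The variational problem

For $u\ge0$, let
$$f_s(u)=\frac{u^\alpha}{q}+\frac{(s-u)^2}{2\sigma^2}.$$
Then
$$f_s(u)-f_s(0)=\frac u{\sigma^2}\Big(\frac{\sigma^2}{q}u^{\alpha-1}+\frac u2-s\Big).$$
The bracket has minimum $s_*-s$, attained only at $u_*$. So the only minimizer of $f_s$ is $0$ when $s<s_*$, and the minimizers are $0$ and $u_*$ when $s=s_*$.

For $s>s_*$, a minimizer satisfies $f_s'(u)=0$ and makes the bracket negative. Together these force $u>u_*$. On $[u_*,\infty)$ we have $f_s''\ge(1-\alpha/2)/\sigma^2$, so the minimizer is unique and equals $u(s)$. In every case, a minimizer satisfies $0\le s-u\le s_*$.

From now on we work along a sequence with $s_n\to s$, and constants may depend on the sequence. Fix $0<\eta\le\min\{1,u_*/4\}$ so small that $f_s''\ge1/(4\sigma^2)$ on $[u_*-\eta,\infty)$; note that $f_s''$ does not depend on $s$. When $s\ge s_*$, put $\mathcal V=[v_n-\eta N,\ v_n+\eta N]$. Define the events:

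- $\mathcal G_0$: there is no large coordinate, and $a_1\ge-N^\alpha$;
- $\mathcal G_1$: there is exactly one large coordinate, $v\in\mathcal V$, and $a_1\ge-N^\alpha$.

Let $\mathcal G$ be $\mathcal G_0$, $\mathcal G_0\cup\mathcal G_1$ or $\mathcal G_1$ according as $s<s_*$, $s=s_*$ or $s>s_*$. On $\mathcal G$, (9) gives $|z|\le(s_*+1+o(1))h\le Ah$.

**Proposition 6.** $\mathbb P(\mathcal G^c)\le e^{-cN^\alpha}$.

*Proof.* Let $u_n$ minimize $f_{s_n}$, with minimum value $f^*_n$. Integrate (10) if $u_n=0$, and (11) otherwise, over $a\in[-1,0]\times[0,1]$ and, in the second case, over $v\in[Nu_n,Nu_n+1]$. There $z=h(0,s_n-u_n)+o(h)$. By (1) and (4),
$$\mathcal M(\mathbb R^n)\ge\exp\big(-N^\alpha(f_n^*+o(1))\big).\tag{12}$$

For an upper bound, fix the positions and values of the large coordinates. Let their $p$-th absolute powers be $x_1\ge\dots\ge x_\ell$, where $\ell\ge0$. Put $u=v/N$ and $U=\sum_{i\ge2}x_i^\alpha$. For $\ell\ge1$, concavity gives
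$$v^\alpha\le x_1^\alpha+\alpha x_1^{\alpha-1}\sum_{i\ge2}x_i\le x_1^\alpha+\alpha U.$$
Thus, for every $\ell$,
$$v^\alpha+(1-\alpha)U\le\sum_i x_i^\alpha\le v^\alpha+U.\tag{13}$$
Also $v^\alpha=O(n^\alpha)=o(N)$ and $\ell\le1+U$. Hence the bulk sum $W$ of $\omega\cdot\xi$ satisfies
$$W=N(s_n-u)+O(U+|a_1|)+o(N).$$
For $|\theta|\le A$ it follows that, pointwise,
$$1\le\exp\big(\theta hW-\theta N^\alpha(s_n-u)+o(U+|a_1|+N^\alpha)\big).$$

Insert this factor in $\mathcal M$ and integrate over the bulk. By (3), the integral of $e^{\theta hW}$ is
$$e^{(n-\ell)\Lambda(\theta h\omega)}\le e^{N^\alpha(\theta^2\sigma^2/2+o(1))}.$$
Now use (13), $a_1\le1$ and $J\le n^C$, and optimize over $\theta$. For any $B\ge0$, on the event $|a_1|\ge B$ the $\mathcal M$-density of the prescribed large coordinates is at most
$$\exp\Big(-N^\alpha\Big[\frac{u^\alpha}q+\psi(s_n-u)\Big]-c(U+B)+o(N^\alpha)\Big),\tag{14}$$
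where $\psi(x)=\max_{|\theta|\le A}(\theta x-\theta^2\sigma^2/2)$.

If $|s_n-u|>A\sigma^2\ge1$, then $\psi(s_n-u)\ge2|s_n-u|$ and $u^\alpha\ge s_n^\alpha-|s_n-u|$. So the square bracket in (14) is at least $s_n^\alpha/q+1\ge f_n^*+1$.

If $|s_n-u|\le A\sigma^2$, the bracket equals $f_{s_n}(u)\ge f_n^*$. It exceeds $f_n^*$ by a positive constant whenever $u\in\{0\}\cup[\epsilon_0,\infty)$ is a value not allowed in $\mathcal G$. For $s<\infty$, this follows from $f_{s_n}\to f_s$ uniformly on compact sets. For $s=\infty$, it follows from $f_{s_n}(s_n-x)-f_{s_n}(s_n)\to x^2/(2\sigma^2)$ uniformly on compact sets.

Summing over positions and integrating over values costs a factor of at most $(Cn^2)^\ell$, while $U\ge(\ell-1)L^\alpha$. Therefore each of the three possibilities ($\ell\ge2$, a disallowed $u$, or $a_1<-N^\alpha$) has $\mathcal M$-mass at most $e^{-N^\alpha(f_n^*+c)}$. Divide by (12). ∎

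## 4. The bulk average

Theorem 1 requires the mean of $z$ to precision $o(\tau)$, although the fluctuations of $z$ can be much larger than $\tau$.

For $\mathcal G_0$, set $\bar z=(0,D/n)$. For $\mathcal G_1$, define $\bar z$ by
$$\bar z_1=-v_n^\alpha/n,\qquad\omega\cdot\bar z=\sigma^2v_n^{\alpha-1}/p.$$
If $s\le s_*$, then $\tau\asymp D/n$. If $s\ge s_*$, then $\tau\asymp v_n^{\alpha-1}$ and $v_n\le Cn$. Thus, for each $\mathcal G_i$ included in $\mathcal G$,
$$\omega\cdot\bar z\ge c\tau,\qquad|\bar z|\le C\tau.\tag{15}$$

**Proposition 7.** Conditionally on each such $\mathcal G_i$, we have $\mathbb E|a|^2\le C$, $\mathbb P(a_1\le-1)\ge c$, and
$$\mathbb Ez=\bar z+o(\tau)+O(1/n),\qquad\mathbb E|z-\bar z|^2=o(\tau^2)+O(1/n).$$

*Proof.* Since $\nabla I=o(1)$, the densities (10) and (11) equal their values at $a=0$ multiplied by
$$\exp\big(a_1/q+o(1+|a|)\big),\tag{16}$$
uniformly in $v$. This proves the assertions about $a$. Together with (9), it settles the case $\mathcal G_0$.

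On $\mathcal G_1$, fix $a$ and write $z=z(v)$. All estimates below are uniform in $a$. Note that $1/n\le C/v_n=o(\tau)$, and that $z_1=(a_1+1-v^\alpha)/j=O(\tau)$. Put
$$G(v)=v^\alpha/q+jI(z(v)).$$
Since $jz'(v)=-(\alpha v^{\alpha-1},1)$, formulas (1) and (4) give, on $\mathcal V$,
$$G'(v)=\frac{v^{\alpha-1}}p-\frac{\omega\cdot z}{\sigma^2}+O(|z|^2+\tau|z|+n^{-10})=h\big(f_{s_n}'(v/N)+o(1)\big),\tag{17}$$
$$G''(v)=n^{-1}\big(f_{s_n}''(v/N)+o(1)\big)\asymp1/n.$$

Because $f_{s_n}'(v_n/N)\to0$, the derivative $G'$ has a unique zero $\hat v=v_n+o(N)$ in $\mathcal V$. At this point (17) first gives $|z(\hat v)|=O(\tau)$, and then
$$z(\hat v)=\bar z+o(\tau)+O(|a|/n).$$
Furthermore, $|z(v)-z(\hat v)|+|G'(v)|\le C|v-\hat v|/n$.

The logarithmic derivative of $v^{1/p-1}w(v)$ is $O(1/v_n)$. By (11), the conditional density of $v$ is thus proportional to $e^{-G(v)}(1+\chi(v))$, where
$$1+\chi\asymp1,\qquad|\chi(v)|\le C(\tau+|v-\hat v|/v_n).$$
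As $G''\asymp1/n$, we get $\mathbb E[(v-\hat v)^2\mid a]\le Cn$. This proves the second-moment assertion. It also gives $\mathbb E[|z|^2\mid a]\le C(\tau^2+1/n)=o(\tau)$.

For the mean, observe that $\int_{\mathcal V}G'e^{-G}$ consists of two boundary terms, each at most $e^{-G(\hat v)-cN^\alpha}$. Therefore
$$\big|\mathbb E[G'(v)\mid a]\big|\le Ce^{-cN^\alpha}+C\,\mathbb E\big[|G'\chi|\mid a\big]\le C\Big(\frac\tau{\sqrt n}+\frac1{v_n}\Big)=o(\tau).$$
The ratio $v/v_n$ is bounded above and below, and tends to $1$ in probability. Taking expectations in (17) now gives $\omega\cdot\mathbb Ez=\omega\cdot\bar z+o(\tau)$. The formula for $z_1$ gives $\mathbb Ez_1=\bar z_1+o(\tau)$. ∎

## 5. Proof of Theorem 1

Write $\delta(k)=k/n+\sqrt k\,\tau$.

**Reduction.** It suffices to prove the following claim: every sequence $(n,k,\beta)$ with $n\to\infty$ and $\delta(k)\to0$ has a subsequence along which $\Delta\asymp\delta(k)$.

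Indeed, failure of the upper bound would give a sequence with $\Delta/\min\{1,\delta\}\to\infty$. Then $\delta\to0$, contradicting the claim.

Failure of the lower bound would give a sequence with $\Delta/\min\{1,\delta\}\to0$. Then $\Delta\to0$, and by the claim $\delta(k)$ stays bounded away from $0$. Let $k'\le k$ be the least positive integer with $\delta(k')\ge\sqrt\Delta$. Since $\delta(1)\to0$ and $\delta(i+1)\le2\delta(i)$, we have $\delta(k')\to0$. But $\Delta_n(k',\beta)\le\Delta=o(\delta(k'))$, which again contradicts the claim.

So assume that $\delta\to0$ and $s_n\to s$.

**First-order expansion.** Work on $\mathcal G$, and condition on $a$, $v$ and the position of the large coordinate. Passing from $Y$ to $X$ is a dilation by a factor $1-O(1/n)$. It maps $\nu_z$ to a tilt $\nu$ with parameter $\lambda(z)+O(1/n)$, and preserves the form of $J$ up to a constant factor. So the bulk of $X$ has a law $\Pi^J$ covered by Lemma 5, and
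$$\rho:=\frac{d\nu}{d\mu}=1+\Sigma^{-1}z\cdot\xi+O_{L^2(\mu)}(|z|^2+1/n).\tag{18}$$

Put $Z=\sum_{i\le k}\xi(x_i)$ and $\epsilon=\sqrt k(|z|+1/n)$. In this section, norms are taken under $\mu^{\otimes k}$. Expand $\prod_i(1+(\rho(x_i)-1))$. The terms are orthogonal, and those of degree at least two have total squared norm $(1+\|\rho-1\|_2^2)^k-1-k\|\rho-1\|_2^2$. Hence, if $\epsilon\le1$,
$$\rho^{\otimes k}=1+\Sigma^{-1}z\cdot Z+O(\epsilon^2+\sqrt k/n)\tag{19}$$
in $L^2$. In $L^1$, (19) also holds for $\epsilon>1$, by the triangle inequality.

Proposition 7 gives $\mathbb E[\epsilon^2\mid\mathcal G]\le C(k\tau^2+k/n)$. A large coordinate, if present, is among the first $k$ with conditional probability $k/n$. By Lemma 5, the bulk marginal is within $O(k/n)$ of $\nu^{\otimes k}$, and $Q_k$ is within $O(k/n)$ of $\mu^{\otimes k}$. Averaging (19) and using Proposition 6, we obtain
$$\Delta=\tfrac12\big\|\Sigma^{-1}\mathbb E[z\mid\mathcal G]\cdot Z\big\|_1+O(k/n+k\tau^2).$$

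For a deterministic vector $b$, second and fourth moments and Hölder's inequality give $\|b\cdot Z\|_1\asymp\sqrt k\,|b|$. Since $\sqrt k\,\tau\to0$, Proposition 7 and (15) yield
$$c\sqrt k\,\tau-Ck/n\le\Delta\le C\delta.$$

This proves the claim if $\sqrt k\,\tau/(k/n)\to\infty$ along a subsequence. Otherwise $\tau\le C\sqrt k/n$, and it remains to show that $\Delta\ge ck/n$. In this situation $\tau=o(n^{-1/2})=o(h)$, so $s\in\{0,\infty\}$. Passing to a subsequence, there are three cases.

**Case 1: $s=\infty$.** By Proposition 6, the event $\{\max_{i\le k}|x_i|^p>L\}$ has $P_k$-probability at least $(1-o(1))k/n$. By Lemma 5, its $Q_k$-probability is at most $Ck\,\mu(|y|^p>L)^{1/2}=o(k/n)$.

**Case 2: $s=0$ and $k\to\infty$.** Here $z=(0,\tau)+a/n$, so $\mathbb E[\epsilon^2\mid\mathcal G]=O(k^2/n^2)$. For $\epsilon\le1$ we have
$$\|\rho^{\otimes k}-1\|_2+\|\Sigma_\nu-\Sigma\|\le C\epsilon,\qquad|Z_k^\nu-Z|\le C\sqrt k\,\epsilon.$$
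By Cauchy–Schwarz,
$$\big\|\rho^{\otimes k}(2k-Z_k^\nu\cdot\Sigma_\nu^{-1}Z_k^\nu)-(2k-Z\cdot\Sigma^{-1}Z)\big\|_1\le Ck\epsilon.$$
This also holds for $\epsilon>1$, since both terms have norm $O(k)$.

Combine this with (6) and (19), and average. Up to $o(k/n)$ in total variation, $P_k$ and $Q_k$ have $\mu^{\otimes k}$-densities
$$1+\frac{\tau\,\omega\cdot Z}{\sigma^2}+\frac{2k-Z\cdot\Sigma^{-1}Z}{2n}\qquad\text{and}\qquad1+\frac{k-Z_1^2/q}{2n},$$
where $Z_1$ is the first component of $Z$. Put $H=\omega\cdot Z/(\sigma\sqrt k)$ and $b_n=n\tau/(\sigma\sqrt k)$. By (1),
$$\frac nk\,\Delta=\tfrac12\big\|b_nH+\tfrac12(1-H^2)\big\|_1+o(1).$$
The sequence $b_n$ is bounded, so we may assume it converges. The variable $H$ converges in law to a standard Gaussian. By Fatou's lemma, the right side has a positive lower limit.

**Case 3: $s=0$ and $k$ is bounded.** Then $\tau=O(1/n)$, so $\mathbb E[|z|\mid\mathcal G]=O(1/n)$. By monotonicity in $k$, it suffices to treat $k=1$. Lemma 5, (18) and Cauchy–Schwarz give
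$$\int|x|^{2q}\,d|P_1-Q_1|\le C/n.$$
Here $\mathcal G^c$ contributes negligibly because $|X_1|^q\le n$.

On the other hand, $\|X\|_q^q\le n$ always, and $\|X\|_q^q\le n-1$ when $a_1\le-1$. By exchangeability and Proposition 7, $\int|x|^qdP_1\le1-c/n$, whereas $\int|x|^qdQ_1=1$. Cauchy–Schwarz now gives
$$(c/n)^2\le2\Delta_n(1,\beta)\cdot C/n.$$
This completes the proof. ∎

## 6. Proof of Theorem 2

By Lemma 5 and the uniform tail bound on tilts, a given bulk coordinate satisfies $|x|^q>C\log n$ with probability at most $n^{-2}$, for $C$ large. Parts (a) and (b) follow from Proposition 6, since $\eta$ can be arbitrarily small.

For (c), let $\pi_n(D)=\mathbb P(\|X\|_\infty^p>u_*N/2)$. This is continuous in $D$, because $\|\cdot\|_q$ and $\|\cdot\|_\infty$ have no atoms under the uniform law on the $\ell^p$ sphere. By (a), (b) and the intermediate value theorem, there is $D_n^*\sim s_*N$ with $\pi_n(D_n^*)=1/2$ for all large $n$.

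When $s=s_*$, we have $\pi_n=\mathbb P(\mathcal G_1)+o(1)$. Hence $\mathcal M(\mathcal G_1)/\mathcal M(\mathcal G_0)\to1$ at $D=D_n^*$. Also $v/N\to u_*$ in probability given $\mathcal G_1$, by Proposition 6 with smaller $\eta$.

By (16), the integrals over $a$ cancel asymptotically in this ratio, so it can be computed from (10) and (11) at $a=0$. Now increase $D$ by $yN^{1-\alpha}=y/h$. By (1), (4) and (9), the quantity $jI(z)$ increases by
$$y(s_*-v/N)/\sigma^2+o(1),$$
uniformly for $v\in\{0\}\cup\mathcal V$. So the ratio is multiplied by $e^{yu_*/\sigma^2}+o(1)$. Together with Proposition 6, this proves (c). ∎

## 7. Proof of Theorem 3

**Part (a).** By (1) and (15), $\kappa_n^2=\bar z\cdot\Sigma^{-1}\bar z\asymp\tau^2$. Pass to a subsequence with $\sqrt k\,\kappa_n\to x\in[0,\infty]$. The case $x=0$ follows from Theorem 1. The case $x=\infty$ follows from the finite case by monotonicity in $k$, since $\kappa_n\to0$.

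Let $0<x<\infty$. Then $k\to\infty$, and $\sqrt k\,|z-\bar z|\to0$ in probability by Proposition 7. Put $\bar\rho=d\nu_{\bar z}/d\mu$. By (2) and (18), $\sqrt k\,\|\bar\rho-1\|_2$ is bounded and $\sqrt k\,\|\rho-\bar\rho\|_2\to0$ in probability. For any two densities,
$$\langle\rho_1^{\otimes k},\rho_2^{\otimes k}\rangle=(1+\langle\rho_1-1,\rho_2-1\rangle)^k.$$
It follows that $\|\rho^{\otimes k}-\bar\rho^{\otimes k}\|_2\to0$ in probability. Since $k=o(n)$, Lemma 5 and Proposition 6 give
$$\Delta=\int(1-\bar\rho^{\otimes k})_+\,d\mu^{\otimes k}+o(1).$$

With $\mu^{\otimes k}$-probability tending to one, $\log\bar\rho^{\otimes k}=\lambda(\bar z)\cdot Z-k\Lambda(\lambda(\bar z))$. By (3), (4) and the central limit theorem, this converges in law to $\mathcal N(-x^2/2,x^2)$. Hence $\Delta\to\Psi(x)$.

**Part (b).** We first reduce to cone measures. Under the cone model conditioned on $\mathcal G_1$, the surface weight satisfies $J/w(v_n)\to1$ in $L^1$, by (7) and $v/v_n\to1$. So the two versions of $Y$ are at total variation distance $o(1)$. By (7) with $d=1$, the same holds for the two uniform laws on the $\ell^q$ sphere.

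Put $j=n-1$ and $\Upsilon(\theta)=\|\theta\|_p^p-jm$. If $\theta$ is the rescaling of a vector whose $\xi$-average is $z$, then
$$\Upsilon/j=(m+z_2)(1+z_1)^{-1/\alpha}-m=\omega\cdot z+O(|z|^2).$$
Thus $\Upsilon/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$ under the cone measure.

Pass to a subsequence with $\sqrt n\,\tau\to x\in[0,\infty]$, and recall that here $\tau=v_n^{\alpha-1}$. If $x=\infty$, Proposition 7 gives $\Upsilon(\Theta)/(n\tau)\to\sigma^2/p$ in probability, so the distance tends to $1$.

Let $x<\infty$. Then $\Upsilon(\Theta)/\sqrt n$ is tight. Under both laws, the set
$$\mathcal T_B=\{|\Upsilon|\le B\sqrt n,\ \|\theta\|_\infty^p\le L/2\}$$
has probability tending to one as $n\to\infty$ and then $B\to\infty$.

On $\mathcal G_1$, the vector $Y$ has constant Lebesgue density. Let $S'$ be the bulk sum of $|Y_i|^q$. In polar coordinates, $(\Theta,S',v)$ has density proportional to $(S')^{j/q-1}v^{1/p-1}$ with respect to cone measure times Lebesgue measure. We change variables from $(S',v)$ to
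$$S=S'+v^\alpha,\qquad T=v+(S'/j)^{1/\alpha}(jm+\Upsilon).$$

Fix $\theta\in\mathcal T_B$ and $a\in\mathcal A$ with $a_1\ge-N^\alpha$, and substitute $S'=S-v^\alpha=j+o(N)$. On $\mathcal V$, the expression for $T$ becomes $v+nm+o(N)$, with $v$-derivative $1+o(1)$. So there is exactly one solution $v\in\mathcal V$, and $v=D+o(N)$. The resulting vector lies in $\mathcal G_1$, and the Jacobian of the change of variables is $1+o(1)$.

At fixed $a$, implicit differentiation gives $\partial_\Upsilon v=-1+o(1)$ and $\partial_\Upsilon S'=\alpha\tau(1+o(1))$. Therefore
$$\partial_\Upsilon\log\big((S')^{j/q-1}\big)=\frac\tau p(1+o(1)),$$
uniformly. Integrating over $a$, we find that on $\mathcal T_B$ the density of $\Theta$ given $\mathcal G_1$, with respect to cone measure, is a constant times $e^{\tau\Upsilon/p}(1+o(1))$.

Let $n\to\infty$ and then $B\to\infty$. The distance converges to that between $\mathcal N(0,\sigma^2)$ and its exponential tilt $\mathcal N(\sigma^2x/p,\sigma^2)$. This equals $\Psi(\sigma x/p)$. ∎
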